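\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\s}{\mathfrak{S}_n}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\LCS}{LCS}
\title{On the longest common subsequence of independent random permutations with arbitrary laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Tracy--Widom fluctuations for the longest common subsequence of two independent random permutations follow from entropy bounds alone. It suffices that the relative entropies with respect to the uniform law are $o(n^{1/6}\log n)$ for one permutation and at most $n^{2/3-\delta}$ for the other. The first bound is optimal, and so is the exponent $2/3$. Both relative entropies may be as large as $n^{2/3-\delta}$ if one of the laws is a Gibbs measure with bounded interactions. The proof uses a transportation inequality for products in the symmetric group whose constant does not depend on $n$. We also show that two i.i.d.\ permutations of entropy $hn\log n$ have a common subsequence of expected length at least $n^{(1+h)/4-o(1)}$, and we determine, for every $h$, the smallest possible exponent of the typical length.
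\end{abstract}

\section{Introduction and main results}

Write $[n]=\{1,\dots,n\}$ and let $\s$ be the group of permutations of $[n]$. We read $\sigma\in\s$ as the word $\sigma(1)\cdots\sigma(n)$, so that the symbol $i$ has position $\sigma^{-1}(i)$. Let $\LCS(\sigma_1,\sigma_2)$ be the length of a longest common subsequence of two permutations, and let $\ell(\sigma)$ be the length of a longest increasing subsequence. For independent uniform permutations, the LCS has the law of $\ell_n$, the value of $\ell$ at a uniform element of $\s$. \citet{BDJ} proved that
\begin{equation}\label{bdj}
\p\left(\frac{\ell_n-2\sqrt n}{n^{1/6}}\le s\right)\longrightarrow F_2(s)\qquad(s\in\mathbb R),
\end{equation}
where $F_2$ is the GUE Tracy--Widom distribution function.

Two questions arise for other laws. The first is how far \eqref{bdj} extends. \citet{K20} showed that it holds for the LCS when one permutation is conjugation invariant and has $o(n^{1/6})$ cycles, whatever the law of the other. Related results on conjugation invariant permutations are in \citet{K22} and \citet{Dubach}, and \citet{Jin} obtained a law of large numbers for two Mallows permutations. These works rely on a symmetry or on an explicit construction of the law.

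The second question is how short the LCS of two i.i.d.\ permutations can be. \citet{BZ} conjectured that its expectation is at least $\sqrt n$. \citet{HX} proved the bound $n^{1/3}$ for all laws, and \citet{K20} proved the conjecture for conjugation invariant laws and large $n$.

We study both questions for arbitrary laws, in terms of the \emph{deficiency}
\[
D(\sigma)=\log n!-H(\sigma),
\]
where $H$ is Shannon entropy and logarithms are natural. This is the relative entropy with respect to the uniform law. A uniform permutation conditioned on an event of probability $e^{-d}$ has deficiency $d$. Throughout, $\sigma_1$ and $\sigma_2$ are independent random elements of $\s$, $D_a=D(\sigma_a)$ and $D=D_1+D_2$. In asymptotic statements the laws depend on $n$.

\subsection{Fluctuations of the LCS of two independent random permutations}

We call $\sigma$ \emph{$\Lambda$-flat} if, given the positions of any $t<n$ symbols, each other symbol occupies each free position with conditional probability at most $\Lambda/(n-t)$. For example, consider a law proportional to $e^{\Phi}$, where $\Phi$ is any function that changes by at most $\log\Lambda$ under a transposition. Exchanging two free positions shows that this law is $\Lambda$-flat. Its deficiency is at most $\max\Phi-\min\Phi$.

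\begin{theorem}\label{tw}
Fix $\delta>0$. Assume that $D_1+D_2\le n^{2/3-\delta}$ and that one of the following holds:
\begin{itemize}
\item[-] $\min(D_1,D_2)=o(n^{1/6}\log n)$;
\item[-] one of the two permutations is $n^{\delta/2}$-flat.
\end{itemize}
Then $\e\LCS(\sigma_1,\sigma_2)=\e\ell_n+o(n^{1/6})$ and, for every $s\in\mathbb R$,
\[
\lim_{n\to\infty}\p\left(\frac{\LCS(\sigma_1,\sigma_2)-2\sqrt n}{n^{1/6}}\le s\right)=F_2(s).
\]
\end{theorem}

Nothing similar holds for the longest increasing subsequence of a single permutation. Conditioning $\ell_n$ to be at least its median costs deficiency at most $\log2$ and destroys \eqref{bdj}. Taking the identity as second permutation shows that both laws must be restricted.

A conjugacy class with $c$ cycles has at least $n!/n^c$ elements. Thus a conjugation invariant permutation with $o(n^{1/6})$ cycles on average satisfies the first alternative. Theorem~\ref{tw} removes the symmetry from Kammoun's theorem, at the price of a condition on the second law.

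\begin{proposition}\label{sharp}
Let $P_n(s)$ be the probability in Theorem~\ref{tw}, and let $c>0$.
\begin{itemize}
\item[(i)] There are i.i.d.\ permutations with $D_a\le cn^{1/6}\log n$ and $P_n(s)\to F_2(s-c)$.
\item[(ii)] There are independent permutations such that $\sigma_1$ is $O(1)$-flat, $D_1=O(n^{1/6})$, $D_2\le n^{2/3}\log n$ and $\limsup P_n(s)\le F_2(s-1)$.
\item[(iii)] There are independent permutations with $D_a\le cn^{2/3}\log n$ and $P_n(s)\to F_2(s+c)$.
\end{itemize}
\end{proposition}

So the order $n^{1/6}\log n$ is optimal, and the exponent $2/3$ cannot be raised even when both alternatives hold.

Theorem~\ref{tw} follows from a comparison valid for all pairs of laws. Reveal the positions of the symbols in both permutations, one symbol at a time, in a uniformly random order. A symbol revealed when $m$ symbols remain, itself included, is \emph{$\Lambda$-pinned} if, in each of the two permutations, the position it takes had conditional probability greater than $\Lambda/m$. Let $\Pi_\Lambda$ be the expected number of $\Lambda$-pinned symbols.

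\begin{theorem}\label{coupling}
Let $\pi=\sigma_2^{-1}\circ\sigma_1$. The pair $(\sigma_1,\sigma_2)$ can be coupled with a uniform permutation $\rho$ so that, for all $\Lambda\ge1$ and $\varepsilon>0$,
\begin{align}
\e\,|\{x:\pi(x)\ne\rho(x)\}|&\le3\sqrt{D_1D_2},\label{ham}\\
\e\bigl(\ell(\rho)-\LCS(\sigma_1,\sigma_2)\bigr)_+&\le C\left(1+\frac{D\log^2n}{\sqrt n}\right),\label{low}\\
\e\bigl(\LCS(\sigma_1,\sigma_2)-\ell(\rho)\bigr)_+&\le\Pi_\Lambda+C_\varepsilon n^\varepsilon\left(1+\frac{\Lambda D}{\sqrt n}\right).\label{up}
\end{align}
Here $C$ is absolute and $C_\varepsilon$ depends only on $\varepsilon$. Moreover, $\Pi_\Lambda=0$ if one permutation is $\Lambda$-flat, and in general
\begin{equation}\label{pin}
\Pi_\Lambda\le\frac{\min(D_1,D_2)}{\log\Lambda-1}\qquad(\Lambda>e).
\end{equation}
\end{theorem}

Below deficiency $n^{2/3-\delta}$, pinned symbols are therefore the only obstruction to Tracy--Widom fluctuations. By \eqref{low}, the one-sided bound $\limsup P_n(s)\le F_2(s)$ needs only $D=o(n^{2/3}/\log^2n)$. Proposition~\ref{sharp}(iii) shows that this is optimal up to logarithms.

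Inequality \eqref{ham} should be compared with the transportation inequality on $\s$ \citep[see][]{Samson}, which couples one permutation of deficiency $d$ with a uniform one at expected distance $O(\sqrt{nd})$. For a product, $n$ is replaced by the deficiency of the other factor. We use the sequential coupling method of \citet{Marton}, together with a cancellation of first order terms that is familiar from indistinguishability amplification \citep{MPR}. A different approach to products is due to \citet{KL}. They prove that the convolution square of a pseudorandom density on the alternating group is close to uniform in $L^2$, provided the density has $L^2$ norm at most $e^{c\sqrt n}$.

Theorems~\ref{tw} and~\ref{coupling} are proved in Subsection~\ref{pc}, and Proposition~\ref{sharp} in Subsection~\ref{ps}.

\subsection{Lower bounds for the LCS of random permutations with given entropy}

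Our second result concerns deficiencies up to order $n\log n$. \citet{BH} observed that among any three permutations of $[n]$, two have a common subsequence of length at least $n^{1/3}$. We prove a version of this fact that takes entropy into account.

\begin{theorem}\label{three}
Let $n\ge3$, let $\sigma_1,\sigma_2,\sigma_3$ be independent, and put $L=\max_{a<b}\LCS(\sigma_a,\sigma_b)$. Then, with an absolute constant $C$,
\[
\e\log L\ge\frac12\log n-\frac{D(\sigma_1)+D(\sigma_2)+D(\sigma_3)}{12n}-C\log\log n.
\]
\end{theorem}

For $0\le h<1$, let $g(h)$ be the infimum of the numbers $g$ with the following property: there are i.i.d.\ permutations, each of entropy at least $hn\log n$ for large $n$, such that $\p(\LCS(\sigma_1,\sigma_2)\le n^g)\to1$.

\begin{corollary}\label{iid}
For $n\ge3$ and any i.i.d.\ permutations $\sigma_1,\sigma_2$,
\[
\e\LCS(\sigma_1,\sigma_2)\ge\frac{\sqrt n\,e^{-D_1/(4n)}}{(\log n)^C}.
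\]
Moreover, $g(h)=\max\left(\frac13,\frac{1+h}4\right)$ for all $0\le h<1$.
\end{corollary}

This improves the exponent of \citet{HX} whenever $h>1/3$. The elementary bound $k^{2n}$ on the number of permutations with $\ell\le k$ gives only the exponent $h/2$. The corollary does not decide the conjecture of Bukh and Zhou, since our matching examples control the typical length and not the expectation. The proofs are in Subsection~\ref{pt}.

\section{Proof of results}

\subsection{General tools}

We identify a permutation $\rho$ with the set of points $(x,\rho(x))$. The first coordinate of a point is its \emph{row} and the second is its \emph{column}. Write $z\prec u$ if both coordinates of $z$ are strictly smaller than those of $u$. Increasing subsequences are chains for $\prec$. The points of $\pi$ are the pairs $(\sigma_1^{-1}(i),\sigma_2^{-1}(i))$, so $\LCS(\sigma_1,\sigma_2)=\ell(\pi)$.

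We use the bound $\e\ell_n\le2\sqrt n$ of \citet{VK}. We also use that, for each $\varepsilon>0$, there is $c>0$ such that for large $n$
\begin{equation}\label{conc}
\p(|\ell_n-2\sqrt n|>\varepsilon\sqrt n)\le e^{-c\sqrt n}.
\end{equation}
This follows from \eqref{bdj} and the concentration inequality of \citet{Tal} for $\ell_n$.

Put $\mathbf0=(0,0)$ and $\infty=(n+1,n+1)$. Given $\rho$, let $\ell(z,u)$ be the largest size of a chain of points of $\rho$ strictly between $z$ and $u$. For $\mathbf0\prec z\prec u$, define
\[
\Delta(z,u)=\ell(\mathbf0,u)-\ell(\mathbf0,z)-\ell(z,u).
\]
This is the loss incurred by routing a chain from $\mathbf 0$ to $u$ through $z$. Concatenation of chains gives
\begin{equation}\label{tri}
0\le\Delta(z',u)\le\Delta(z',z)+\Delta(z,u)\qquad(z'\prec z\prec u).
\end{equation}

Given constants $s$ and $A$, call a subset of $[n]$ \emph{thin} if it is covered by at most $A\log n$ intervals, each containing at most $A\sqrt n\log n$ integers. Consider the following properties, required for every row $x\ge(n+1)/2$.
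\begin{itemize}
\item[(R1)] $\Delta((x,y),\infty)>\sqrt n/10$ for all $y<n/100$.
\item[(R2)] For every $u\in[n+1]^2$, the set $\{y\ge n/100:(x,y)\prec u,\ \Delta((x,y),u)\le s\}$ is thin.
\end{itemize}
We call $\rho$ \emph{regular} if these hold for $\rho$, for $\rho^{-1}$, and for their images under the half-turn of the square.

\begin{lemma}\label{reg}
For every integer $s\ge0$ there is $A$ such that, for large $n$, a uniform permutation is regular with probability at least $1-n^{-5}$.
\end{lemma}

The proof is a resampling argument in the spirit of \citet{CH}. For estimates on near-maximizers in Brownian models and their use in stability questions, see \citet{CHH} and \citet{GH}.

\begin{proof}
In (R1), $\ell(\mathbf0,(x,y))$ uses only columns below $n/100$, and $\ell((x,y),\infty)$ uses only rows above $(n+1)/2$. Since $2-0.2-\sqrt2>0.1$, (R1) follows from \eqref{conc}. By symmetry, it remains to show that (R2) fails with probability $O(n^{-6})$.

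Let $\rho(i)$ be the rank of $V_i$ among independent uniform variables $V_1,\dots,V_n$ on $(0,1]$. Fix $x\ge(n+1)/2$ and put $N=x-1$. To avoid a boundary effect, take a sequence of $2N$ independent uniform variables on $(0,2]$. With probability at least $1/(2n)$, exactly $N$ of them lie in $(0,1]$, and given this event they have the law of $V_1,\dots,V_N$. We work with the unconditioned sequence and multiply failure probabilities by $2n$ at the end. Let $f(v)$ be the length of the longest increasing subsequence of its terms that are at most $v$.

\smallskip\noindent\emph{Step 1: a particle system.}
Apply Schensted insertion to the sequence, and call the entries $\alpha_1<\alpha_2<\cdots$ of the first row of the tableau \emph{particles}. Then $f(v)$ is the number of particles in $(0,v]$ \citep{Sch}. Given the shape, the standardized tableau is uniform and independent of the sorted values. So the tableau is uniform on the polytope of increasing fillings of that shape by numbers in $(0,2]$.

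Consequently, given the shape and the lower rows, the particles are the order statistics of independent uniform variables conditioned on the inequalities $\alpha_j<\alpha'_j$, where the $\alpha'_j$ are the entries of the second row. This is a decreasing event.

\smallskip\noindent\emph{Step 2: the number of particles in a cell.}
Let $A_0$ be a large constant. Choose $\gamma$ so that $1/\gamma$ is an integer and $K=\gamma\sqrt n\in[A_0\log n,2A_0\log n]$. The \emph{cells} are the intervals $J_c=((c-1)\gamma,c\gamma]$. An index $c$ is \emph{admissible} if $1/200\le c\gamma\le1$. A cell is \emph{typical} if it contains between $K/8$ and $2400K$ particles.

By \eqref{conc} and the Chernoff bound, $f(2)-f(1)\ge\sqrt n/2$ and $f(2)\le3\sqrt n$, except with superpolynomially small probability. Let $(v,v+\gamma]$ be a neighbour of an admissible cell, so that $v\le1$ and $v+\gamma\ge1/400$. We condition on the shape and the lower rows, and apply Harris's inequality in two ways.

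Given also the particles in $(0,v]$, the number in the cell stochastically dominates a binomial variable with parameters $f(2)-f(v)$ and $\gamma/2$. Given instead the particles in $(v+\gamma,2]$, it is dominated by a binomial variable with parameters $f(v+\gamma)$ and $400\gamma$. Under the above bounds on $f$, the two means are at least $K/4$ and at most $1200K$ respectively. Hence, for $A_0$ large, all neighbours of admissible cells are typical with probability at least $1-n^{-20}$.

\smallskip\noindent\emph{Step 3: few cells come close to the maximum.}
Fix a bounded function $g:(0,1]\to\mathbb Z$, an integer $k$, and a set $\mathcal C$ of admissible indices that are congruent modulo $3$. Put $M_c=\max_{J_c}(f+g)$. Call $c$ \emph{close} if $k-s\le M_c\le k$ and both $J_{c-1}$ and $J_{c+1}$ are typical. With $\beta=10^{-5(s+1)}$, we claim that
\begin{equation}\label{close}
\p\bigl(M_c\le k\text{ for all }c\in\mathcal C,\text{ and at least $T$ indices of $\mathcal C$ are close}\bigr)\le(1+\beta)^{-T}.
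\end{equation}

Condition on the shape, the lower rows, the number $S_c$ of particles in $J_{c-1}\cup J_{c+1}$ for each $c\in\mathcal C$, and all particles outside these sets. We then know which indices $j$ have $\alpha_j$ in each of the disjoint intervals $J_{c-1}\cup J_c\cup J_{c+1}$. The constraints of Step 1 factor over these intervals, so the configurations in them are independent.

Let $Z_c$ be the number of particles in $J_{c-1}$. The conditioning determines $M_c-Z_c$. Also, $\p(Z_c=j)$ is proportional to $\binom{S_c}{j}$ times a nondecreasing function of $j$, because moving a particle to the left preserves the constraints. If both $j$ and $S_c-j$ lie in $[K/8,2400K]$, it follows for large $n$ that
\[
\p(Z_c=j+s+1)\ge\left(\frac{K/8-s}{2400K+s+1}\right)^{s+1}\p(Z_c=j)\ge\beta\,\p(Z_c=j).
\]
Thus $\p(M_c>k)\ge\beta\,\p(c\text{ is close})$. Let $\omega_c$ equal $0$ if $M_c>k$, equal $1+\beta$ if $c$ is close, and equal $1$ otherwise. The $\omega_c$ are conditionally independent with means at most $1$. Markov's inequality for their product gives \eqref{close}.

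\smallskip\noindent\emph{Step 4: conclusion.}
Condition on $V_{x+1},\dots,V_n$. For $x<u_1\le n+1$ and $0\le d\le n-x$, consider the terms $V_i$ with $x<i<u_1$ that are among the $d$ smallest of $V_{x+1},\dots,V_n$. Let $g(v)$ be the length of the longest increasing subsequence of those terms that exceed $v$.

Apply \eqref{close} to all these functions, all $0\le k\le n$, and all initial segments $\mathcal C$ of the three residue classes of admissible indices. Including $x$, there are at most $n^6$ choices. For $T$ a large multiple of $\log n$, with probability $1-O(n^{-6})$ none of the events in \eqref{close} occurs and the conclusion of Step 2 holds for every $x$. This includes the factor $2n$. By the Chernoff bound we may also assume that each cell contains at most $2K\sqrt n$ of the $V_i$, and that the order statistics satisfy $V_{(y)}\ge1/200$ for $y\ge n/100$.

Now let $u=(u_1,u_2)$, with the convention $V_{(n+1)}=1$. Take $k=\ell(\mathbf0,u)$, and let $d$ count the $i>x$ with $V_i<V_{(u_2)}$. Then $f+g\le k$ on $(0,V_{(u_2)})$. Every $y$ in the set of (R2) satisfies $(f+g)(V_{(y)})\ge k-s$. These values $V_{(y)}$ therefore lie in at most $3T+1$ cells, the extra one being the cell of $V_{(u_2)}$. Each cell corresponds to an interval of at most $2K\sqrt n$ ranks, which proves (R2).
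\end{proof}

We also need an elementary inequality for $\psi(p)=(1+p)\log(1+p)-p$.

\begin{lemma}\label{psi}
If $p,q\ge-1$, $\Lambda\ge1$ and $\min(1+p,1+q)\le\Lambda$, then $|pq|\le3\Lambda(\psi(p)+\psi(q))$.
\end{lemma}

\begin{proof}
We have $\psi(p)\ge p^2/4$ on $[-1,1]$, which settles the case $p,q\le1$. Otherwise we may assume that $p\ge q$ and $p>1$. Then $|q|\le\Lambda$, and convexity gives $\psi(p)\ge p\,\psi(1)\ge p/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{coupling} and Theorem~\ref{tw}}\label{pc}

We first construct the coupling. Let $I_1,\dots,I_n$ be a uniform ordering of the symbols, independent of $(\sigma_1,\sigma_2)$. Put $X_t=\sigma_1^{-1}(I_t)$ and $Y_t=\sigma_2^{-1}(I_t)$. Condition on the first $t$ triples, put $m=n-t$, and let $\X_t$ and $\Y_t$ be the sets of unused positions. The two permutations remain independent. Brackets $\av{\cdot}$ denote the uniform average over $x\in\X_t$ and $y\in\Y_t$.

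For a remaining symbol $i$, write $(1+p_i(x))/m$ and $(1+q_i(y))/m$ for the conditional probabilities of $\sigma_1(x)=i$ and of $\sigma_2(y)=i$. Each free position holds exactly one remaining symbol, so $\sum_ip_i(x)=\sum_iq_i(y)=0$. The density of $(X_{t+1},Y_{t+1})$ with respect to the uniform law on $\X_t\times\Y_t$ is therefore
\begin{equation}\label{R}
R_t(x,y)=\frac1m\sum_i(1+p_i(x))(1+q_i(y))=1+\frac1m\sum_ip_i(x)q_i(y).
\end{equation}
Set
\[
a_t(x)=\frac1m\sum_i\psi(p_i(x)),\qquad b_t(y)=\frac1m\sum_i\psi(q_i(y)),\qquad w_t(x,y)=3\bigl(a_t(x)+b_t(y)\bigr).
\]
The number $\av{\psi(p_i)}$ is the relative entropy of the conditional law of $\sigma_1^{-1}(i)$ with respect to the uniform law on $\X_t$. The chain rule for entropy gives
\begin{equation}\label{chain}
\sum_t\e\av{a_t}=D_1,\qquad\sum_t\e\av{b_t}=D_2,\qquad\sum_t\e\av{w_t}=3D.
\end{equation}
Let $v_t(x,y)$ be the contribution to the first sum in \eqref{R}, factor $1/m$ included, of the symbols for which both factors exceed $\Lambda$. Then $\sum_t\e\av{v_t}=\Pi_\Lambda$. Lemma~\ref{psi}, used with parameter $1$ for the negative terms $p_iq_i$, gives
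\begin{equation}\label{dom}
(1-R_t)_+\le w_t,\qquad(R_t-1)_+\le\Lambda w_t+v_t.
\end{equation}

We generate the triples together with the points $(X'_t,Y'_t)$ of $\rho$. Let $\X'_t$ and $\Y'_t$ be the rows and columns not used by the first $t$ of these points. Let $\varphi_t:\X'_t\to\X_t$ be the bijection that is the identity on $\X'_t\cap\X_t$ and is increasing on the rest. Define $\chi_t:\Y'_t\to\Y_t$ in the same way. Step $t+1$ is as follows.
\begin{enumerate}
\item Draw $(X'_{t+1},Y'_{t+1})$ uniformly in $\X'_t\times\Y'_t$. Call its image $z$ under $(\varphi_t,\chi_t)$ the \emph{candidate}.
\item With probability $\min(1,R_t(z))$, set $(X_{t+1},Y_{t+1})=z$. Otherwise the step \emph{fails}, and $(X_{t+1},Y_{t+1})$ is drawn with density proportional to $(R_t-1)_+$.
\item Draw $I_{t+1}=i$ with probability proportional to $(1+p_i(X_{t+1}))(1+q_i(Y_{t+1}))$.
\end{enumerate}
The triples have the required law, and they determine $\sigma_1$ and $\sigma_2$. Let $\F_t$ be generated by all draws in the first $t$ steps. Given $\F_t$, the remaining points of $\rho$ form a uniform bijection from $\X'_t$ to $\Y'_t$. In particular, $\rho$ is uniform. The order in which its points appear is uniform and independent of $\rho$.

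A step that does not fail adds no element to $\X'_t\setminus\X_t$ or to $\Y'_t\setminus\Y_t$. We obtain the following description of the discrepancies.
\begin{itemize}
\item[$(*)$] If $(X_t,Y_t)\ne(X'_t,Y'_t)$, then step $t$ fails, or $X'_t\notin\X_{t-1}$, or $Y'_t\notin\Y_{t-1}$. Whenever $X'_t\notin\X_{t-1}$, we have $X'_t=X_{t'}$ for a failed step $t'<t$, and similarly for columns.
\end{itemize}

\begin{proof}[Proof of \eqref{ham} and \eqref{pin}]
By \eqref{R}, Pinsker's inequality and the Cauchy--Schwarz inequality, step $t+1$ fails with conditional probability
\[
\tfrac12\av{|R_t-1|}\le\frac1{2m}\sum_i\av{|p_i|}\av{|q_i|}\le\sqrt{\av{a_t}\av{b_t}}.
\]
By \eqref{chain}, the expected number of failures is at most $\sqrt{D_1D_2}\le D/2$. By $(*)$, each failure accounts for at most three discrepancies. This proves \eqref{ham}.

If $1+p>\Lambda$, then $\psi(p)\ge(1+p)(\log\Lambda-1)$. Hence $(\log\Lambda-1)\av{v_t}\le\min(\av{a_t},\av{b_t})$, which gives \eqref{pin}. The assertion about flat laws follows from the definitions.
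\end{proof}

In proving \eqref{low} and \eqref{up} we may assume that $n$ is large. Call the time $t$ and the step $t+1$ \emph{early} if $n-t\ge\sqrt n$. Fewer than $\sqrt n$ steps are not early.

For a value of $s$ to be specified, take $A\ge30$ as in Lemma~\ref{reg}. A set of size $m$ is \emph{balanced} if every interval of at most $A\sqrt n\log n$ integers contains at most $2Am\log n/\sqrt n$ of its elements. A uniform element of a balanced set belongs to a given thin set with probability at most
\[
\theta=\frac{2A^2\log^2n}{\sqrt n}.
\]
Let $\mathcal E$ be the event that $\rho$ is regular and that $\X_t,\Y_t,\X'_t,\Y'_t$ are balanced at all early times. Each of these sets is uniformly distributed among the sets of its size. Lemma~\ref{reg} and the Chernoff bound for sampling without replacement give $\p(\mathcal E^c)\le2n^{-5}$.

\begin{proof}[Proof of \eqref{low}]
Take $s=4$. Let $\Gamma=\Gamma(\rho)$ be a longest chain of $\rho$, chosen by a fixed rule. Then $\ell(\rho)-\ell(\pi)\le|\Gamma\setminus\pi|$. For $(x,y)\in\X'_t\times\Y'_t$ put
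\[
G_t(x,y)=\p\bigl((x,y)\in\Gamma\mid\F_t,\ \rho(x)=y\bigr),
\]
and let $\eta_t$ be the largest average of $G_t$ along a row or a column. The average along the row $x$ is the conditional probability that the point of $\rho$ in this row belongs to $\Gamma$.

Let $\rho^{xy}$ be obtained from $\rho$ by exchanging the values $\rho(x)$ and $y$. Given $\F_t$, it has the law of $\rho$ conditioned on $\rho(x)=y$. Suppose that $(x,y)\in\Gamma(\rho^{xy})$. This chain has at least $\ell(\rho)-2$ points. Removing $(x,y)$ and the other modified point leaves at least $\ell(\rho)-4$ points of $\rho$, so $\Delta((x,y),\infty)\le4$ for $\rho$.

When $\rho$ is regular, the points with this last property form a thin set in every row and every column. At early times, therefore, $\eta_t\le\theta+\p(\mathcal E^c\mid\F_t)$. Markov's inequality gives $\p(\eta_t>2\theta)\le n^{-4}$.

We now count the points of $\Gamma\setminus\pi$ using $(*)$. The steps that are not early contribute at most $\sqrt n\,\e\ell_n/n\le2$ in expectation. By \eqref{dom}, an early step $t+1$ fails and produces a point of $\Gamma$ with conditional probability at most $\eta_t\av{w_t}$, because $w_t$ is a sum of a function of the row and a function of the column.

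Every remaining point lies in the row $X_t\in\X'_t$ or the column $Y_t\in\Y'_t$, where step $t$ failed and the time $t$ is early. Given $\F_t$, each of these two lines contains a point of $\Gamma$ with probability at most $\eta_t$. Altogether,
\[
\e|\Gamma\setminus\pi|\le2+2\theta\cdot3D+2\cdot2\theta\cdot\frac D2+3n\cdot n^{-4}\le3+8\theta D.\qedhere
\]
\end{proof}

The upper bound needs more work, since many added points could combine to form a new long chain. We first describe these points.

Put $R^\circ_t=\min((R_t-1)_+,\Lambda w_t)$. When step $t+1$ fails, declare the failure \emph{light} with probability $\av{R^\circ_t}/\av{(R_t-1)_+}$, and \emph{heavy} otherwise. At a heavy failure, sample from the density proportional to $(R_t-1)_+-R^\circ_t$. At a light failure, use rejection sampling: draw proposals with density proportional to $w_t$, and accept each with probability $R^\circ_t/(\Lambda w_t)$. This does not change the law of the coupling. By \eqref{dom}, the expected number of heavy failures is at most $\Pi_\Lambda$. The expected number of proposals is at most $\Lambda\sum_t\e\av{w_t}=3\Lambda D$.

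By the form of $w_t$, a proposal is a mixture of two kinds. In the first kind a row is chosen, and then the column is drawn uniformly in $\Y_t$. We call such a proposal a \emph{row trial}. We also call the candidate of step $t+1$ a row trial if $X'_{t+1}\notin\X_t$. If $X'_{t+1}$ is drawn first, the column of this candidate is again uniform in $\Y_t$. \emph{Column trials} are defined symmetrically.

Let $N$ be the number of trials of both kinds made in early steps. By $(*)$,
\begin{equation}\label{N}
\e N\le3\Lambda D+D\le4\Lambda D,
\end{equation}
and every point of $\pi\setminus\rho$ is a trial or comes from a heavy failure. Let $k^*$ be the largest $k\ge0$ for which some chain consists of $k$ early trials and at least $\ell(\rho)-k$ further points, all belonging to $\rho$.

\begin{lemma}\label{trials}
Let $\varepsilon>0$ and $r=\lceil6/\varepsilon\rceil+1$, and define $\mathcal E$ with $s=16r^2$. For large $n$ and every integer $M\ge1$,
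\[
\p\bigl(\mathcal E,\ N\le M,\ k^*>n^\varepsilon(1+M/\sqrt n)\bigr)\le n^{-5}.
\]
\end{lemma}

\begin{proof}
Classify the trials by their kind and by the half of $[n]$ containing the coordinate chosen first. A chain realizing $k^*$ contains $j=\lceil k^*/4\rceil$ trials of one class. Regularity is symmetric, so it suffices to treat row trials with rows at least $(n+1)/2$. Number the early row trials in order of creation. Fix $j$ and a set $J\subset[M]$ of size $j$, and call the trials with numbers in $J$ \emph{selected}.

Let $\mathcal B_J$ be the event that $\mathcal E$ holds, that the selected trials exist and have rows at least $(n+1)/2$, and that they form a chain together with at least $\ell(\rho)-4j$ further points of $\rho$. We show that
\begin{equation}\label{BJ}
\p(\mathcal B_J)\le n^{2j/r}\,2^j\,\theta^{j(1-1/r)}.
\end{equation}

\smallskip\noindent\emph{Step 1: decoupling.}
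Generate the points of $\rho$ by the Fisher--Yates shuffle. That is, step $t$ draws independent uniform $\xi_t,\zeta_t\in[n+1-t]$ and sets
\[
X'_t=\bigl[(n\ \xi_1)(n-1\ \ \xi_2)\cdots(n+1-t\ \ \xi_t)\bigr](n+1-t),
\]
where the factors are transpositions or the identity. The same formula with $\zeta$ gives $Y'_t$. Then $\rho$ is the full product for $\zeta$ composed with the inverse of the full product for $\xi$. Changing one $\zeta_t$ changes at most three points of $\rho$.

After $\xi_t$ is drawn, we know whether the candidate of step $t$ is a selected trial. If so, draw a fresh uniform $\tilde\zeta_t\in[n+1-t]$ before drawing $\zeta_t$. If not, put $\tilde\zeta_t=\zeta_t$. Let $\tilde\rho$ be the permutation built from $(\xi,\tilde\zeta)$. It differs from $\rho$ in at most $3j$ points.

Consider the moment when the column of a selected trial is drawn. The coordinates of $(\xi,\tilde\zeta)$ that are not yet known belong to later steps, and each is uniform given everything drawn before it. They are therefore jointly independent of this column given the past. So the column is uniform in the current set $\Y_t$, even given the past and the whole of $(\xi,\tilde\zeta)$.

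Let $S\subset[n]^2$ be a set determined by $\tilde\rho$, all of whose rows are thin. Whether the current set $\Y_t$ is balanced is known before the column is drawn. Successive conditioning thus gives, for every $J'\subset J$,
\begin{equation}\label{hit}
\p(\mathcal E,\text{ and the trials numbered by $J'$ exist and lie in }S)\le\theta^{|J'|}.
\end{equation}

\smallskip\noindent\emph{Step 2: a small family of target sets.}
Choose, as a function of $\tilde\rho$, a regular permutation $\rho^*$ that differs from $\tilde\rho$ in at most $3j$ points. If there is none, then $\mathcal E$ fails, and we take all the sets below to be empty. Otherwise $\rho^*$ and $\rho$ differ in at most $6j$ points. From now on, $\Delta$ and $\ell(\cdot,\cdot)$ refer to $\rho^*$.

On $\mathcal B_J$, list the selected trials as $\infty=z_0\succ z_1\succ\dots\succ z_j$. By telescoping,
\begin{equation}\label{slack}
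\sum_{i=1}^j\Delta(z_i,z_{i-1})=\ell(\rho^*)-\ell(\mathbf0,z_j)-\sum_{i=1}^j\ell(z_i,z_{i-1})\le4j+6j+6j=16j.
\end{equation}
Divide $z_1,\dots,z_j$ into consecutive groups of $r$ points, the last possibly smaller. Call $z_0,z_r,z_{2r},\dots$ the \emph{anchors}. There are at most $n^{2j/r}$ possible lists of anchors. Given a list and a row $x$, let $u(x)$ be the last anchor whose row exceeds $x$. Let $u'(x)$ be the next anchor, or $\mathbf0$ if there is none. For a point of a group, $u(x)$ is the anchor preceding the group.

To each list we attach a set $S$ with thin rows, such that on $\mathcal B_J$ the set attached to the true list contains at least $j-j/r$ selected trials.

Suppose first that $16j\le\sqrt n/10$. Let $S$ consist of the points $(x,y)\prec u(x)$ with $x\ge(n+1)/2$, $y\ge n/100$ and $\Delta((x,y),u(x))\le s$. Its rows are thin by (R2). By \eqref{tri}, \eqref{slack} and (R1), every $z_i$ has column at least $n/100$. At most $16j/s=j/r^2$ groups contribute more than $s$ to the left side of \eqref{slack}. By \eqref{tri}, all points of the other groups lie in $S$.

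Suppose next that $16j>\sqrt n/10$. If the columns of $u'(x)$ and $u(x)$ differ by at most $(n+1)r^2/j$, let row $x$ of $S$ be the closed interval between them. Otherwise let this row be empty. The rows are thin, since $(n+1)r^2/j\le320r^2\sqrt n$. The column differences of the groups sum to at most $n+1$. So again all but at most $j/r^2$ groups lie in $S$.

Summing \eqref{hit} over the lists and over the sets $J'\subset J$ with $|J'|\ge j-j/r$ proves \eqref{BJ}.

\smallskip\noindent\emph{Step 3: summation.}
We have $j\ge n^\varepsilon(1+M/\sqrt n)/4$, so $\theta M/j\le8A^2n^{-\varepsilon}\log^2n$. Also $\theta^{-1}\le n$ and $3/r\le\varepsilon/2$. For large $n$, uniformly in $M$,
\[
\sum_{|J|=j}\p(\mathcal B_J)\le\left(\frac{2e\,n^{3/r}\,\theta M}{j}\right)^j\le2^{-j}.
\]
It remains to sum over $j\ge n^\varepsilon/4$ and over the four classes.
\end{proof}

\begin{proof}[Proof of \eqref{up}]
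Apply Lemma~\ref{trials} with $M$ ranging over the powers of two up to $2n^2$, and recall that $k^*\le\min(n,N)$. With probability at least $1-n^{-4}$, we obtain $k^*\le n^\varepsilon(1+2N/\sqrt n)$. By \eqref{N},
\[
\e k^*\le1+n^\varepsilon(1+8\Lambda D/\sqrt n).
\]

Choose a longest chain of $\pi$ by a fixed rule. Remove from it the points created by heavy failures and those created at steps that are not early. The order of creation of the points of $\pi$ is uniform and independent of $\pi$. By \eqref{ham}, the expected number of removed points is therefore at most
\[
\Pi_\Lambda+\frac{\e\ell(\pi)}{\sqrt n}\le\Pi_\Lambda+2+\frac{3D}{2\sqrt n}.
\]
What remains consists of points of $\rho$ and of some number $k$ of early trials, so its size is at most $\ell(\rho)+k$. If this size exceeds $\ell(\rho)$, then $k\le k^*$ by definition. In all cases the size is at most $\ell(\rho)+k^*$, and \eqref{up} follows.
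\end{proof}

\begin{proof}[Proof of Theorem~\ref{tw}]
Take $\Lambda=n^{\delta/2}$ and $\varepsilon=\min(\delta/4,1/12)$ in Theorem~\ref{coupling}. Either alternative gives $\Pi_\Lambda=o(n^{1/6})$. Then \eqref{low} and \eqref{up} give $\e|\LCS(\sigma_1,\sigma_2)-\ell(\rho)|=o(n^{1/6})$, and we conclude by \eqref{bdj}.
\end{proof}

\subsection{Proof of Proposition~\ref{sharp}}\label{ps}

For (i), let both permutations be uniform among those fixing $1,\dots,k$, where $k=\lfloor cn^{1/6}\rfloor$. Then $D_a\le k\log n$, and the LCS has the law of $k+\ell_{n-k}$.

For (iii), let $k=\lfloor cn^{2/3}\rfloor$. Let $\sigma_1$ be uniform subject to the symbols of $[k]$ occupying the first $k$ positions, and let $\sigma_2$ be uniform subject to their occupying the last $k$ positions. Then $D_a=\log\binom nk\le k\log n$, and the LCS is the maximum of two variables distributed as $\ell_k$ and $\ell_{n-k}$. Both claims follow from \eqref{bdj}.

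For (ii), put $m=\lfloor n^{2/3}\rfloor$, $k=\lceil4n^{1/6}\rceil$ and $b=\lfloor m/k\rfloor\sim\sqrt n/4$. Take disjoint intervals $Q_1,\dots,Q_k\subset[m]$ of size $b$. Let $N_j(\sigma)$ count the $x\in Q_j$ with $\sigma(x)\in Q_j$, and let $Z(\sigma)$ count the $j$ with $N_j\ge1$. Under the uniform law, with $u=b^2/(n-2k)$,
\[
\e\prod_jN_j\ge(b^2/n)^k,\qquad\e\prod_jN_j^2\le(u+u^2)^k.
\]
By the Cauchy--Schwarz inequality, $\p(Z=k)\ge c_0^k$ for a constant $c_0>0$ and large $n$.

Let $\sigma_1$ have law proportional to $\lambda^Z$, with a constant $\lambda>c_0^{-4}$. A transposition changes $Z$ by at most $2$, so $\sigma_1$ is $\lambda^2$-flat. Moreover, $D_1\le k\log\lambda$ and
\[
\p(Z(\sigma_1)\le3k/4)\le\frac{\lambda^{3k/4}}{(c_0\lambda)^k}\longrightarrow0.
\]
Let $\sigma_2$ be uniform among the permutations fixing $1,\dots,m$, so that $D_2\le m\log n$.

The first $m$ positions of the two words contain a common subsequence of length $Z(\sigma_1)$. At least $n-2m$ symbols larger than $m$ occupy later positions of $\sigma_1$, and given $\sigma_1$ their order in $\sigma_2$ is uniform. The LCS is thus at least $Z(\sigma_1)$ plus a variable distributed as $\ell_{n-2m}$. Since
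\[
3k/4+2\sqrt{n-2m}=2\sqrt n+(1+o(1))n^{1/6},
\]
claim (ii) follows from \eqref{bdj}.\qed

\subsection{Proof of Theorem~\ref{three} and Corollary~\ref{iid}}\label{pt}

The idea is that, once we record side information of entropy $O(n)$, short common subsequences allow the permutations to be predicted from one another. Independence then bounds their entropies.

\begin{proof}[Proof of Theorem~\ref{three}]
Write $x_a(i)=\sigma_a^{-1}(i)$ and $B=\lceil\log n\rceil$. For each unordered pair $ab$, give the symbol $i$ a \emph{label} in $[L]$, namely the largest length of a common subsequence of $\sigma_a$ and $\sigma_b$ ending with $i$. Symbols with equal labels appear in opposite orders in $\sigma_a$ and $\sigma_b$.

Cut each label class into consecutive groups of $B$ symbols, the last possibly smaller. The \emph{box} of a group consists of its label and two \emph{sides}. These are the smallest integer intervals containing its positions in $\sigma_a$ and in $\sigma_b$. Two distinct boxes of the pair $ab$ with the same label have disjoint sides in each coordinate, and these sides are ordered oppositely in the two coordinates.

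Let $S$ record $L$ and, when $L\le\sqrt n$, the three sets of boxes. It does not record which symbols they contain. Each pair has at most $n/B+L$ boxes, and a box is given by five integers of $[n]$. Hence $H(S)=O(n)$. We claim that, conditionally on any value of $S$,
\begin{equation}\label{claim}
\sum_{a=1}^3H\bigl(\sigma_a\mid(\sigma_b)_{b\ne a}\bigr)\le n\bigl(12\log L-3\log n+O(\log\log n)\bigr).
\end{equation}
For $L>\sqrt n$ this follows from $H(\sigma_a)\le n\log n$. We now condition on a value of $S$ with $L\le\sqrt n$.

Let $I$ be an independent uniform symbol, $\beta_{ab}$ its box for the pair $ab$, and $\lambda\in[L]^3$ its three labels. The position $x_a(I)$ lies in one side of each of the two boxes involving $a$. Let $u_a\le U_a$ be the sizes of these two sides. A box contains at most $B$ symbols, so $H(\beta_{ab})\ge\log(n/B)$. For a given pair and coordinate, the sizes of all the sides sum to at most $Ln$. Therefore
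\begin{equation}\label{U}
\e U_a\le2BL.
\end{equation}

Given $I$, $\sigma_1$ and $\sigma_2$, we know $\beta_{12}$. A box is determined by its label and one position in it. So $\lambda$ then determines $\beta_{13}$ and $\beta_{23}$, which leave at most $u_3$ possibilities for $x_3(I)$. By subadditivity of entropy,
\begin{align}
\frac1nH(\sigma_3\mid\sigma_1,\sigma_2)&\le H(x_3(I)\mid I,\sigma_1,\sigma_2)\le H(\lambda\mid\beta_{12})+\e\log u_3\notag\\
&\le3\log L-\log(n/B)+H(\beta_{12}\mid\lambda)+\e\log u_3.\label{code}
\end{align}
The same holds with the indices permuted. We next show that
\begin{equation}\label{boxes}
\sum_{ab}H(\beta_{ab}\mid\lambda)\le\sum_a\e\log(U_a/u_a)+O(\log\log n).
\end{equation}

Let $w_{ab}$ be the size of the side of $\beta_{ab}$ in coordinate $a$, rounded up to a power of two. Put $W_a=\max_bw_{ab}$. The six numbers $w_{ab}$ have entropy $O(\log\log n)$. Fix them and fix $\lambda$.

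Two possible values $x,x^*$ of $(x_1(I),x_2(I),x_3(I))$ cannot satisfy $|x_a-x_a^*|\ge W_a$ for all three $a$. Indeed, two of the three differences, say those with indices $a$ and $b$, would have the same sign. We would obtain two distinct boxes of the pair $ab$ with equal labels, ordered in the same way in both coordinates.

Fix one possible value $x^*$, and reveal the first index $a$ with $|x_a(I)-x^*_a|<W_a$. This costs entropy at most $\log3$. By symmetry, suppose that $a=1$ and $W_1=w_{13}$. Since boxes with equal labels have disjoint sides, there are $O(1)$ possibilities for $\beta_{13}$ and $O(W_1/w_{12})$ possibilities for $\beta_{12}$. The side of each possible $\beta_{13}$ in coordinate $3$ has size at most $W_3$, so there are $O(W_3/w_{32})$ possibilities for $\beta_{23}$. The product of these three counts is $O(\prod_aU_a/u_a)$, which proves \eqref{boxes}.

Add the three versions of \eqref{code} and apply \eqref{boxes}. The terms $\e\log u_a$ cancel, and \eqref{U} gives $\e\log U_a\le\log(2BL)$. This proves \eqref{claim}.

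Finally, remove the conditioning. By independence,
\[
n\log n-n-D(\sigma_a)\le H(\sigma_a)\le H(S)+H\bigl(\sigma_a\mid S,(\sigma_b)_{b\ne a}\bigr).
\]
Summing over $a$ and averaging \eqref{claim} over $S$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iid}]
For three i.i.d.\ permutations, $3\,\e\LCS(\sigma_1,\sigma_2)\ge\e L\ge\exp(\e\log L)$. This gives the first assertion.

Suppose that $\p(\LCS(\sigma_1,\sigma_2)\le n^g)\to1$. Then $\p(L\le n^g)\to1$, and since $L\le n$ we get $\e\log L\le(g+o(1))\log n$. Theorem~\ref{three} gives $g\ge(1+h)/4$, and the inequality $L\ge n^{1/3}$ of \citet{BH} gives $g\ge1/3$.

For the converse, we add randomness to the algebraic orders of \citet{BZ}, which build on those of \citet{BBH}. Fix $h'$ with $\max(h,1/3)<h'<1$, and an odd prime $q$ within a factor two of $n^{(1-h')/2}$. Divide the symbols into $q^3$ classes of size at most $R=\lceil n/q^3\rceil$, indexed by the polynomials $z$ of degree at most two over $\mathbb F_q$. Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$. Choose $j\in\mathbb F_q$ uniformly, sort the symbols lexicographically by $(z(j),z'(j))$, and break ties uniformly at random.

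Given $j$, the resulting permutation is uniform on a set of at least $n!\,q^{-2n}$ permutations. Its entropy is thus at least $hn\log n$ for large $n$.

Two independent samples have distinct parameters $i,j$ with probability $1-1/q$. Along a common subsequence, both $z(i)$ and $z(j)$ are nondecreasing, so the pair $(z(i),z(j))$ takes at most $2q-1$ values. Fix one of them. Each of $z'(i)$ and $z'(j)$ then determines $z$, and
\[
z'(i)+z'(j)=2\,\frac{z(i)-z(j)}{i-j}\qquad\text{in }\mathbb F_q.
\]
As an integer, this sum takes at most two values. Distinct classes with the same sum appear in opposite orders in the two samples. A common subsequence therefore meets at most $4q$ classes in all.

Within each class, the two orders are independent and uniform. We have
\[
\p(\ell_R\ge k)\le\binom Rk\frac1{k!}\le\left(\frac{e^2R}{k^2}\right)^k,
\]
and $R$ grows as a positive power of $n$. So with probability tending to one, every class contributes at most $e^2\sqrt R$ symbols. The LCS is then $O(q\sqrt R)=O(n^{(1+h')/4})$. Letting $h'$ decrease to $\max(h,1/3)$ completes the proof.
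\end{proof}

\end{document}
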